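\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\bM}{\mathbf M}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Example}[thm]{Example}
\newtheorem{Notation}[thm]{Notation}

\begin{document}

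\title[Tian's stabilization problem in cohomogeneity one]{Tian's stabilization problem and effective cones in cohomogeneity at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equivariant $\alpha$-invariant of a polarized klt variety with $h^1(\cO)=0$ is computed by an invariant linear system whenever the group has an orbit of codimension at most one. In particular it is rational when it is finite. This solves Tian's stabilization problem for such actions, with no restriction on the orbits of a Borel subgroup. We also show that a $\Q$-factorial projective variety with such an action has a rational polyhedral effective cone. These varieties need not be Mori dream spaces: we prove a converse to Knop's finite generation theorem in complexity one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
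The \textit{$\alpha$-invariant} was defined by G. Tian in \cite{Ti87} in order to produce K\"ahler--Einstein metrics on Fano manifolds. It measures the worst singularities of the positively curved metrics on a line bundle that are invariant under a given compact group. By a theorem of J.-P. Demailly \cite[Appendix A]{CS08} it can be expressed through log canonical thresholds of invariant linear systems. Hence it depends only on the Zariski closure of the group, and it makes sense in the following setting.

\begin{Notation}\label{notalpha}
Let $X$ be a complex projective variety with klt singularities, acted on by a linear algebraic group $G$, and let $L$ be an ample line bundle whose class is fixed by $G$. We do not assume that $G$ is connected or reductive. We set
$$\alpha_{m,G}(L)=\inf_{\Lambda}\ m\cdot\lct(X,\Lambda),\qquad \alpha_G(L)=\inf_{m\geq 1}\alpha_{m,G}(L),$$
where $\Lambda$ runs over the non-empty $G$-stable linear subsystems of $|mL|$, and $\lct(X,\Lambda)\in(0,+\infty]$ is the log canonical threshold of the base ideal of $\Lambda$.

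The \textit{cohomogeneity} $d(X)$ is the least codimension of a $G$-orbit in $X$. For $G$ connected and reductive, the \textit{complexity} $c(X)$ is defined in the same way using the orbits of a Borel subgroup.
\end{Notation}

The \textit{stabilization problem}, which goes back to \cite{Ti90}, asks whether the numbers $\alpha_{m,G}(L)$ reach their infimum. One cannot expect $\alpha_{m,G}(L)=\alpha_G(L)$ for every large $m$, see \cite{Ji24} and Example \ref{exdiv}. The question is then whether equality holds for some $m$, and hence for all its multiples.

When $G$ is trivial, C. Birkar gave a positive answer for Fano varieties with $\alpha(-K_X)\leq 1$ \cite[Theorem 1.7]{Bi21}. For groups of positive dimension, the invariant was computed for toric Fano manifolds by J. Song \cite{So05}, and the stabilization problem for them was solved by C. Jin and Y. Rubinstein \cite{JR25}. Bi-equivariant compactifications of reductive groups were treated in \cite{De17}, \cite{LZ21}, and spherical Fano varieties in \cite{Go20}. For symmetric torus actions, H. S\"u\ss\ reduced the computation to the quotient, which is a curve in complexity one \cite{Su13}.

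In all these equivariant cases a Borel subgroup has an orbit of codimension at most one. In Section \ref{secalpha} we show that it is enough to ask this of the whole group.

\begin{thm}\label{main1}
Let $X$, $G$, $L$ be as in Notation \ref{notalpha}, and assume that $h^1(X,\cO_X)=0$ and $d(X)\leq 1$. Then there are an integer $m_0\geq 1$ and a $G$-stable linear system $\Lambda\subset|m_0L|$ such that
$$\alpha_G(L)=m_0\cdot\lct(X,\Lambda).$$
In particular
\begin{itemize}
\item[-] $\alpha_{m,G}(L)=\alpha_G(L)$ for every positive multiple $m$ of $m_0$;
\item[-] $\alpha_G(L)$ is a rational number or $+\infty$.
\end{itemize}
If $d(X)=0$, then $m_0$ can be chosen independently of $L$.
\end{thm}

The condition $h^1(X,\cO_X)=0$ holds for every klt Fano variety, and it cannot be removed, see Example \ref{excurve}. The condition $d(X)\leq 1$ is much weaker than $c(X)\leq 1$. For instance, a compactification of $SL_n$ that is equivariant for left translations has cohomogeneity zero and complexity $\binom n2$. We make no claim on the stabilization problem for $d(X)\geq 2$.

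The same method applies to the cone of effective divisors $\Eff(X)$. This cone is rational polyhedral for spherical varieties \cite{Br93}, for unirational varieties of complexity one \cite{Kn93}, and for equivariant compactifications of vector groups \cite{HT99}. Effective cones of other varieties with a dense orbit appear in the work on Manin's conjecture, see \cite{HTT15}, \cite{Man26}. The point of the next statement is that no dense orbit is required, and that the bound on the cohomogeneity is optimal in every equivariant birational class.

\begin{thm}\label{main2}
Let $X$ be a normal $\Q$-factorial projective variety acted on by a connected linear algebraic group $G$.
\begin{itemize}
\item[-] If $d(X)\leq 1$, then $\Eff(X)$ is generated by finitely many effective divisors.
\item[-] If $d(X)\geq 2$, then $X$ is equivariantly birational to a smooth projective $G$-variety whose pseudo-effective cone is not polyhedral.
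\end{itemize}
\end{thm}

By a theorem of F. Knop \cite{Kn93}, smooth projective unirational varieties of complexity at most one are Mori dream spaces in the sense of \cite{HK00}. Our last result is a converse. It shows that Theorems \ref{main1} and \ref{main2} cannot be explained by finite generation of Cox rings.

\begin{thm}\label{main3}
Let $X$ be a projective variety acted on by a connected reductive group $G$. If $c(X)\geq 2$, then $X$ is equivariantly birational to a smooth projective $G$-variety whose nef cone is not polyhedral. Therefore, if $X$ is unirational, all its smooth projective equivariant models are Mori dream spaces if and only if $c(X)\leq 1$.
\end{thm}

The first two theorems rest on Proposition \ref{structure}: a multiple of any invariant linear system contains a sum of invariant divisors and of linear systems that define equivariant maps to flag varieties. This is a form of the principle, due to F. Bogomolov \cite{Bo79} and G. Kempf \cite{Ke78}, that instability singles out a parabolic subgroup. We derive it from the point of the moment polytope closest to the origin, as in the work of L. Ness and D. Mumford \cite{Ne84}, using the description of this polytope given by M. Brion \cite{Br87}. In cohomogeneity one the maps to flag varieties may have unbounded degree. We show that the corresponding classes can go to infinity in only one direction, and that the multiplicities of the corresponding divisors stay bounded. The first step in the proof of Theorem \ref{main3} follows an argument of D. Akhiezer \cite{Ak85}.

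\subsection*{Organization of the paper}
Section \ref{secprel} contains what we need on log canonical thresholds and introduces Schubert systems. In Section \ref{secinv} we describe invariant linear systems for an arbitrary action. In Section \ref{secbound} we bound Schubert systems in cohomogeneity at most one and prove Theorem \ref{main2}. Theorem \ref{main1} is proved in Section \ref{secalpha}, and Theorem \ref{main3} in Section \ref{secnef}.

\section{Log canonical thresholds and Schubert systems}\label{secprel}
We work over $\C$. We write $N^1(X)$ for the space of $\R$-Cartier divisors up to numerical equivalence $\equiv$, and $\rho(X)$ for its dimension. Resolutions of $G$-varieties and of equivariant rational maps are always taken to be projective and equivariant, which is possible by \cite[Chapter 3]{Ko07}.

Linear systems are non-empty and possibly incomplete, and an effective divisor is viewed as a linear system with one member. The sum $\Lambda+\Lambda'$ is the linear system spanned by the divisors $D+D'$ with $D\in\Lambda$ and $D'\in\Lambda'$, and $m\Lambda$ is the sum of $m$ copies of $\Lambda$. On a smooth projective variety $Y$ of dimension $n$ we fix a very ample divisor $H$, and set $\deg\Lambda=\Lambda\cdot H^{n-1}$.

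\subsection{Log canonical thresholds}
Let $X$ be projective and klt. The letter $v$ will denote the valuation $\ord_E$ of a prime divisor $E$ over $X$, and $A_X(v)=A_X(E)>0$ its log discrepancy. We set $v(\Lambda)=\min_{D\in\Lambda}v(D)$. Then $v(\Lambda+\Lambda')=v(\Lambda)+v(\Lambda')$ and
$$\frac{1}{\lct(X,\Lambda)}=\sup_v\frac{v(\Lambda)}{A_X(v)},$$
with the convention $1/\infty=0$.

Fix a log resolution $\mu:Y\to X$ and write $K_Y+\Delta=\mu^*K_X$. Thus $\Delta$ has simple normal crossing support and coefficients less than one. To linear systems $\Lambda_1,\dots,\Lambda_s$ on $Y$ we attach the \textit{threshold function}
$$\ell_{\Lambda_1,\dots,\Lambda_s}(a)=\sup_v\frac{a_1v(\Lambda_1)+\dots+a_sv(\Lambda_s)}{A_X(v)},\qquad a\in\R_{\geq 0}^s.$$
The following facts are standard.

\begin{Lemma}\label{thresholds}
In the above notation the following hold.
\begin{enumerate}
\item Every threshold function is the maximum of finitely many linear forms with non-negative rational coefficients.
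\item For fixed $s$ and $d$, the $s$-tuples of linear systems of degree at most $d$ give only finitely many threshold functions.
\item There is $c>0$ such that $v(D)\leq c\,A_X(v)\max_{y\in Y}\mult_yD$ for every $v$ and every effective divisor $D$ on $Y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take a log resolution $Y'\to Y$ of $\Delta$ and of the base ideals of the $\Lambda_i$, and let $E_j$ be the components of the resulting simple normal crossing divisor. For every $v$ we have
$$v(\Lambda_i)=\sum_j\ord_{E_j}(\Lambda_i)\,v(E_j),\qquad A_X(v)\geq\sum_jA_X(E_j)\,v(E_j).$$
Hence the supremum can be taken over the valuations $\ord_{E_j}$, which gives (1).

Effective divisors of degree at most $d$ form a bounded family, and their complete linear systems have bounded dimension. So the tuples of base ideals in (2) occur as fibers of a tuple of ideals on $Y\times T$, with $T$ of finite type. Take a log resolution over the generic point of a component of $T_{\rm red}$. It spreads out to a simultaneous log resolution over a dense open subset of that component, on which the set of vectors $(\ord_{E_j}(\Lambda_1),\dots,\ord_{E_j}(\Lambda_s),A_X(E_j))$ is constant. Noetherian induction gives (2).

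Choose $\epsilon\in(0,1)$ such that the coefficients of $\Delta$ are at most $1-\epsilon$. The support of $\Delta$ is a log canonical divisor on $Y$, so $A_X(v)=A_Y(v)-v(\Delta)\geq\epsilon A_Y(v)$. On the smooth variety $Y$ the log canonical threshold of $D$ at $y$ is at least $1/\mult_yD$ \cite[Lemma 8.10]{Ko97}. Thus (3) holds with $c=1/\epsilon$.
\end{proof}

\subsection{Schubert systems}
Let $G$ be a connected linear algebraic group acting on a smooth projective variety $Y$. Up to conjugation $G$ has finitely many maximal proper parabolic subgroups $P$. For each of them $\Pic(G/P)$ is generated by a very ample line bundle $\cO_{G/P}(1)$.

\begin{Definition}
Let $P\subset G$ be a maximal proper parabolic subgroup, and $\pi:Y\dashrightarrow G/P$ an equivariant rational map. The \textit{Schubert system} of $\pi$ is the linear system without fixed components on $Y$ obtained by pulling back $|\cO_{G/P}(1)|$. An \textit{elementary system} is either a Schubert system or a $G$-stable prime divisor.
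\end{Definition}

\begin{Remark}\label{nostable}
No member of a Schubert system contains a $G$-stable prime divisor $\Gamma$. Indeed, the domain of $\pi$ is $G$-stable and its complement has codimension at least two. So $\pi$ is defined on a dense $G$-stable subset of $\Gamma$, which it maps onto $G/P$.
\end{Remark}

\begin{Example}\label{exunbounded}
Let $G=SL_2$ act by left multiplication on the space $\P^3$ of $2\times 2$ matrices, and trivially on $\P^1$. Then $Y=\P^3\times\P^1$ has cohomogeneity one. A morphism $u:\P^1\to\P^1$ of degree $j$ gives an equivariant map $Y\dashrightarrow\P^1$, $(x,t)\mapsto x\cdot u(t)$, whose Schubert system has bidegree $(1,j)$. So Schubert systems may have arbitrarily large degree.
\end{Example}

\section{Invariant linear systems and maps to flag varieties}\label{secinv}
In this section we reduce the study of invariant linear systems to that of elementary ones. The cohomogeneity is arbitrary here.

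\begin{Proposition}\label{structure}
Let $G$ be a connected linear algebraic group acting on a smooth projective variety $Y$, and let $\Lambda$ be a $G$-stable linear system on $Y$. Then there are elementary systems $M_1,\dots,M_s$ and integers $m>0$, $a_1,\dots,a_s\geq 0$ such that
$$a_1M_1+\dots+a_sM_s\subset m\Lambda.$$
\end{Proposition}
\begin{proof}
We may replace $\Lambda$ by a minimal $G$-stable subsystem, given by a subspace $W\subset H^0(Y,\mathcal L)$. Consider the image of $G$ in $PGL(W)$, and the identity component of its preimage in $SL(W)$. This group acts irreducibly on $W$, so it is semisimple. Let $S$ be its simply connected cover.

Let $R=\bigoplus_mR_m$ be the subalgebra of $\bigoplus_mH^0(Y,\mathcal L^m)$ generated by $W$. Every element of $S$ acts on $W$ as a scalar multiple of a lift to $\mathcal L$ of an element of $G$. So $S$ preserves the kernel of $\Sym W\to R$, and acts on the graded domain $R$.

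Denote by $V_\lambda$ the simple $S$-module of highest weight $\lambda$, and set
$$\Pi=\{\lambda/m\ :\ m>0 \mbox{ and } V_\lambda \mbox{ occurs in } R_m\}.$$
The invariants in $R$ of a maximal unipotent subgroup of $S$ form a finitely generated domain \cite[Theorem 9.4]{Gr97}. Therefore $\Pi$ is the set of rational points of a rational polytope. Fix a rational scalar product on the weights, invariant under the Weyl group. The point of least norm of a rational polytope is rational. So there is a simple submodule $N\cong V_\lambda$ of some $R_m$ such that $\lambda/m$ has least norm in $\Pi$.

For $k\geq 1$ the module $\Sym^kN$ contains $V_{k\lambda}$ once, and each of its other simple components $V_\nu$ satisfies $\|\nu\|<k\|\lambda\|$. By the choice of $\lambda/m$, these other components map to zero in $R_{km}$. By the Borel--Weil theorem their sum is the degree $k$ part of the ideal of the closed $S$-orbit $Z\subset\P(N^*)$. Hence the linear system $|N|\subset m\Lambda$ defines a $G$-equivariant rational map $\pi:Y\dashrightarrow Z$.

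The fixed part of $|N|$ is $G$-stable, and so are its components because $G$ is connected. The movable part is the pull-back of the complete linear system $|\cO_Z(1)|$, and it is trivial if $\lambda=0$. Write $\lambda=\sum_ib_i\omega_i$, where the $\omega_i$ are distinct fundamental weights and $b_i>0$. Then $\cO_Z(1)=\bigotimes_ip_i^*\cO_{Z_i}(b_i)$ for equivariant projections $p_i:Z\to Z_i$ onto flag varieties of Picard number one. Each $Z_i$ is homogeneous under $G$, so $p_i\circ\pi$ has a Schubert system $M_i$. Since $H^0(Z,\cO_Z(1))$ is a simple module, it is spanned by products of sections coming from the $Z_i$. Thus the movable part of $|N|$ is $\sum_ib_iM_i$.
\end{proof}

\begin{Corollary}\label{effgen}
For $G$ and $Y$ as in Proposition \ref{structure}, the cone $\Eff(Y)$ is generated by the classes of the elementary systems.
\end{Corollary}
\begin{proof}
A connected linear algebraic group acts trivially on $\Pic(Y)$. So Proposition \ref{structure} applies to every complete linear system.
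\end{proof}

We now turn to the $\alpha$-invariant.

\begin{Notation}\label{notbeta}
Let $X$, $G$, $L$ be as in Notation \ref{notalpha}, with $h^1(X,\cO_X)=0$, and let $\mu:Y\to X$ be an equivariant log resolution. We identify $|mL|$ with $|m\mu^*L|$. Elementary systems on $Y$ are taken with respect to the identity component $G^\circ$, and they are permuted by the finite group $Q=G/G^\circ$. For a $G^\circ$-stable linear system $M$ we define the $G$-stable linear system
$$\overline M=\sum_{q\in Q}qM.$$
Given a tuple $\bM=(M_1,\dots,M_s)$ of elementary systems, we write $\ell_\bM$ for the threshold function of $\overline M_1,\dots,\overline M_s$, and set
$$P_\bM=\Big\{a\in\R^s_{\geq 0}\ :\ \sum_ia_i\overline M_i\equiv\mu^*L\Big\}.$$
This is a compact rational polytope, because each $\overline M_i$ has positive degree. We say that $\bM$ is \textit{admissible} if $P_\bM\neq\emptyset$, and in this case we set $\beta_\bM=\max_{a\in P_\bM}\ell_\bM(a)$.
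\end{Notation}

\begin{Lemma}\label{formula}
In Notation \ref{notbeta} the following hold.
\begin{enumerate}
\item For every admissible $\bM$ there are $m>0$ and a $G$-stable linear system $\Lambda\subset|mL|$ with $m\cdot\lct(X,\Lambda)=1/\beta_\bM$.
\item The number $1/\alpha_G(L)$ is the supremum of $\beta_\bM$ over the admissible tuples of length $\rho(Y)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By Lemma \ref{thresholds} the function $\ell_\bM$ is convex, so it reaches its maximum at a vertex $a$ of $P_\bM$, which is a rational point. Klt singularities are rational, hence $h^1(Y,\cO_Y)=0$ and numerically trivial line bundles on $Y$ are torsion. So for $m$ sufficiently divisible $\Lambda=\sum_ima_i\overline M_i$ is a subsystem of $|m\mu^*L|$. It satisfies $1/\lct(X,\Lambda)=m\,\ell_\bM(a)$. This proves (1), and shows that $\beta_\bM\leq 1/\alpha_G(L)$.

Conversely, let $\Lambda\subset|kL|$ be $G$-stable. Proposition \ref{structure}, applied to $G^\circ$, gives an inclusion $\sum_ia_iM_i\subset m\Lambda$. Summing over $Q$ we get $\sum_ia_i\overline M_i\subset m|Q|\Lambda$. Therefore $a'=a/(km|Q|)$ lies in $P_\bM$, and
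$$\sum_ia_i'\,v(\overline M_i)\geq\frac{v(\Lambda)}{k}$$
for every $v$. Thus $\beta_\bM\geq 1/(k\cdot\lct(X,\Lambda))$. The non-zero coordinates of a vertex of $P_\bM$ correspond to linearly independent classes in $N^1(Y)$, so there are at most $\rho(Y)$ of them. We keep only the systems used by a vertex where $\ell_\bM$ is maximal, repeating one of them if needed. This gives an admissible tuple of length $\rho(Y)$ with the same value of $\beta$.
\end{proof}

\section{Schubert systems in cohomogeneity at most one}\label{secbound}
In this section $G$ is a connected linear algebraic group. Our aim is to control the classes and the multiplicities of elementary systems. We begin with the case of a dense orbit.

\begin{Lemma}\label{dense}
Let $Y$ be a smooth projective $G$-variety with a dense orbit. Then the elementary systems on $Y$ have bounded degree. In particular they have finitely many numerical classes.
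\end{Lemma}
\begin{proof}
Let $O=G\cdot y$ be the open orbit. The $G$-stable prime divisors are components of $Y\setminus O$, so they are finite in number.

Fix a maximal proper parabolic subgroup $P$, and let $T\subset G/P$ be the closed set of points fixed by the stabilizer of $y$. An equivariant map $\pi:Y\dashrightarrow G/P$ is regular on $O$, where it is given by $gy\mapsto gt$ with $t=\pi(y)\in T$. These maps fit into a morphism $O\times T\to G/P$. Therefore the sets $O\cap\pi^{-1}(\Sigma)$, with $\Sigma\in|\cO_{G/P}(1)|$, are the fibers of a closed subset of $O\times T\times|\cO_{G/P}(1)|$ over the last two factors. They are cut out in $O$ by equations of bounded degree, so by B\'ezout's theorem their closures have bounded degree.

The morphism $\pi_{|O}$ is smooth, being an equivariant map of homogeneous spaces. Hence, by Remark \ref{nostable}, for $\Sigma$ reduced the closure of $O\cap\pi^{-1}(\Sigma)$ with its reduced structure is a member of the Schubert system of $\pi$. This bounds the degree. The last assertion holds because effective divisors of bounded degree form a bounded family.
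\end{proof}

Assume now that $Y$ is smooth, projective and of cohomogeneity one. By Rosenlicht's theorem \cite[Section 2.3]{PV94}, $\C(Y)^G$ is the function field of a smooth projective curve $C$, and on a dense $G$-stable open subset $Y_0$ the fibers of $Y\dashrightarrow C$ are orbits. After an equivariant blow-up this map becomes a morphism $f:Y\to C$, which we call the \textit{quotient morphism}. Its fibers are connected, since $\C(Y)^G$ is algebraically closed in $\C(Y)$. A general fiber is a smooth $G$-stable prime divisor with a dense orbit.

\begin{Proposition}\label{bounded}
Let $Y$ be a smooth projective $G$-variety of cohomogeneity one with quotient morphism $f:Y\to C$, and let $F$ be a general fiber.
\begin{enumerate}
\item There is an integer $d$ such that $\mult_yD\leq d$ for every $y\in Y$ and every member $D$ of an elementary system.
\item There are finitely many elementary systems $M_1,\dots,M_s$ such that every elementary system is numerically equivalent to $M_i+jF$ for some $i$ and some integer $j\geq 0$.
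\end{enumerate}
\end{Proposition}
\begin{proof}
A $G$-stable prime divisor is either a component of $Y\setminus Y_0$ or a component of a fiber of $f$. So these divisors have finitely many numerical classes, and thus bounded degrees and multiplicities. It remains to consider Schubert systems. There are none if $\dim Y=1$, so let $n=\dim Y\geq 2$.

We first show that there is $d$ such that
\begin{equation}\label{fiberdeg}
M\cdot F\cdot H^{n-2}\leq d
\end{equation}
for every Schubert system $M$. Otherwise there is a sequence of Schubert systems $M^k$ for which these numbers tend to infinity. The base locus of each $M^k$ has codimension at least two in $Y$. Since $\C$ is uncountable, there is a smooth fiber $F'$ with a dense orbit that meets all these base loci in codimension at least two in $F'$. Then the restrictions $M^k_{|F'}$ are Schubert systems on $F'$ of unbounded degree. This contradicts Lemma \ref{dense}.

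Let $D$ be a member of a Schubert system. The components of the fibers of $f$ are $G$-stable, so by Remark \ref{nostable} none of them lies in $D$. Each of them therefore has non-negative intersection with $D\cdot H^{n-2}$, and (\ref{fiberdeg}) gives
\begin{equation}\label{compdeg}
0\leq D\cdot\Gamma\cdot H^{n-2}\leq d
\end{equation}
for every component $\Gamma$ of every fiber. Given $y\in D$, choose such a component $\Gamma$ through $y$, and cut it with $n-2$ general members of $|H|$ through $y$. We obtain a curve $\gamma$ through $y$ with no component in $D$. Hence $\mult_yD\leq D\cdot\gamma\leq d$, and (1) follows.

Let $\Gamma_1,\dots,\Gamma_t$ be the components of the singular fibers, and consider the linear map
$$r:N^1(Y)\longrightarrow N^1(F)\oplus\R^t,\qquad r(D)=\big(D_{|F},\ D\cdot\Gamma_1\cdot H^{n-2},\dots,D\cdot\Gamma_t\cdot H^{n-2}\big).$$
If $D$ is a member of a Schubert system, then $D_{|F}$ is effective of degree at most $d$. Together with (\ref{compdeg}), this shows that $r$ takes finitely many values on the classes of Schubert systems.

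We claim that the kernel of $r$ is $\R F$. It contains $F$, and it is spanned by classes of line bundles. Let $\mathcal N$ be a line bundle with $r(\mathcal N)=0$. The variety $F$ has a dense orbit, so it is unirational and $h^1(F,\cO_F)=0$. After replacing $\mathcal N$ by a power we then have $\mathcal N_{|F}\cong\cO_F$. By cohomology and base change, a nowhere vanishing section on $F$ extends to the preimage of a neighborhood of $f(F)$. Thus $\mathcal N\cong\cO_Y(V)$ for a divisor $V$ supported on fibers, and $V\cdot\Gamma\cdot H^{n-2}=0$ for every component $\Gamma$ of every fiber. The intersection of $n-2$ general members of $|H|$ is a smooth surface with connected fibers over $C$. By Zariski's lemma on this surface, $V$ is a rational combination of full fibers. This proves the claim.

The group $\Z F$ has finite index in the group of integral classes in $\R F$. So the classes of Schubert systems lie in finitely many cosets of $\Z F$. Choosing in each of these cosets a Schubert system of least degree we get (2).
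\end{proof}

We can now describe the effective cone.

\begin{proof}[Proof of Theorem \ref{main2}]
Assume that $d(X)\leq 1$, and take an equivariant resolution $\mu:Y\to X$, with a quotient morphism if $d(X)=1$. By Corollary \ref{effgen} the elementary systems generate $\Eff(Y)$. If $d(X)=0$ they have finitely many classes by Lemma \ref{dense}. If $d(X)=1$ then $\Eff(Y)$ is generated by $F$ and by the systems $M_1,\dots,M_s$ of Proposition \ref{bounded}. Since $X$ is $\Q$-factorial we have $\Eff(X)=\mu_*\Eff(Y)$, and the first assertion follows.

Let $\P^2_9$ be the blow-up of the plane at nine very general points. It contains infinitely many $(-1)$-curves \cite{Na60}, so its pseudo-effective and nef cones are not polyhedral. If $d(X)\geq 2$, two algebraically independent invariant rational functions give a smooth projective equivariant model $Y$ of $X$ with a surjective morphism $h:Y\to\P^2_9$. For classes $D$ and $D'$ on $\P^2_9$, the number $h^*D\cdot h^*D'\cdot H^{\dim Y-2}$ is a fixed positive multiple of $D\cdot D'$. Taking $D'$ nef, we see that $h^*D$ is pseudo-effective if and only if $D$ is. So the pseudo-effective cone of $Y$ has a linear section that is not polyhedral.
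\end{proof}

\section{Stabilization of the equivariant \texorpdfstring{$\alpha$}{alpha}-invariant}\label{secalpha}
In this section we show that the supremum in Lemma \ref{formula} is a maximum. An elementary system of large degree can only appear with a small coefficient. By Proposition \ref{bounded} it then contributes little to the singularities, and in the limit it can be traded for a fiber.

\begin{proof}[Proof of Theorem \ref{main1}]
We use Notation \ref{notbeta}, and set $\beta=1/\alpha_G(L)$ and $\rho=\rho(Y)$. By Lemma \ref{formula}(1), in order to find $m_0$ and $\Lambda$ it is enough to exhibit an admissible tuple $\bM$ with $\beta_\bM\geq\beta$. The two listed consequences then follow, because $k\cdot\lct(X,k\Lambda)=\lct(X,\Lambda)$ and finite log canonical thresholds are rational.

Assume first that $d(X)=0$. By Lemma \ref{dense} the systems $\overline M$, with $M$ elementary, have bounded degree and finitely many classes. So the tuples of length $\rho$ give finitely many polytopes $P_\bM$ and, by Lemma \ref{thresholds}(2), finitely many functions $\ell_\bM$. Hence the supremum in Lemma \ref{formula}(2) is attained. The non-zero coordinates of a vertex of $P_\bM$ express the integral class $\mu^*L$ in terms of linearly independent classes taken from a fixed finite set. By Cramer's rule their denominators divide an integer $e$ that does not depend on $L$. In the proof of Lemma \ref{formula}(1) we may then take for $m$ the product of $e$ and the order of the torsion subgroup of $\Pic(Y)$. This gives $m_0$ independent of $L$.

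Assume now that $d(X)=1$. The group $G$ acts on the curve $C$ with function field $\C(X)^{G^\circ}$. So we can choose the $G$-equivariant log resolution $Y$ in such a way that it has a quotient morphism $f:Y\to C$ for $G^\circ$. Let $F$ be a general fiber. By Proposition \ref{bounded}(1) and Lemma \ref{thresholds}(3) there is a constant $c'$ such that
\begin{equation}\label{uniform}
v(\overline M)\leq c'A_X(v)
\end{equation}
for every $v$ and every elementary system $M$.

By Lemma \ref{formula}(2) there are admissible tuples $\bM^k=(M^k_1,\dots,M^k_\rho)$ and points $a^k\in P_{\bM^k}$ such that $\ell_{\bM^k}(a^k)$ tends to $\beta$. Note that
\begin{equation}\label{degsum}
\sum_{i=1}^\rho a_i^k\deg\overline M{}^k_i=\deg\mu^*L,
\end{equation}
and that all degrees on the left are positive integers. Passing to a subsequence and renumbering, we may assume the following.
\begin{itemize}
\item[-] By Proposition \ref{bounded}(2), $\overline M{}^k_i\equiv\overline M{}^1_i+j_i^k\,\overline F$ for integers $j_i^k\geq 0$.
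\item[-] There is a subset $I\subset\{1,\dots,\rho\}$ such that $j_i^k=0$ for $i\in I$, while $j_i^k$ tends to infinity for $i\notin I$.
\item[-] By Lemma \ref{thresholds}(2), the threshold function $\ell$ of $(\overline M{}^k_i)_{i\in I}$ does not depend on $k$. If $I$ is empty we set $\ell=0$.
\item[-] By (\ref{degsum}), the points $a^k$ converge to a point $a$ with $a_i=0$ for $i\notin I$, and the numbers $\sum_ia_i^kj_i^k$ converge to some $b\geq 0$.
\end{itemize}
Letting $k$ tend to infinity in the relation $\mu^*L\equiv\sum_ia_i^k\overline M{}^k_i$ we obtain
$$\mu^*L\equiv\sum_{i\in I}a_i\overline M{}^1_i+b\,\overline F.$$
Let $\bM$ be the tuple formed by the systems $M^1_i$ with $i\in I$ and by $F$, and write $a_I=(a_i)_{i\in I}$. Then $(a_I,b)\in P_\bM$, so $\bM$ is admissible. On the other hand (\ref{uniform}) yields
$$\ell_{\bM^k}(a^k)\leq\ell(a^k_I)+c'\sum_{i\notin I}a_i^k.$$
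The function $\ell$ is continuous by Lemma \ref{thresholds}(1). Therefore
$$\beta\leq\ell(a_I)\leq\ell_\bM(a_I,b)\leq\beta_\bM,$$
as required.
\end{proof}

Neither the divisibility condition on $m$ nor the hypothesis on $h^1$ can be omitted.

\begin{Example}\label{exdiv}
Let $X=\P^1$ and $L=\cO_{\P^1}(1)$, and let $G\subset PGL_2$ be the stabilizer of $\{0,\infty\}$. The base divisors of the $G$-stable subsystems of $|mL|$ are the divisors $j([0]+[\infty])$ with $0\leq 2j\leq m$. Hence $\alpha_G(L)=2$, while $\alpha_{m,G}(L)=2m/(m-1)$ for odd $m\geq 3$.
\end{Example}

\begin{Example}\label{excurve}
Let $X$ be a smooth curve of genus $g\geq 2$ and let $G$ be trivial, so that $d(X)=1$. Let $L$ have degree one. For every $p\in X$ and $m>g$ the system $|mL-(m-g)p|$ is not empty, and thus $\alpha_G(L)=1$. However, $\alpha_{m,G}(L)=1$ only if $mL\sim mp$ for some $p$. The line bundles satisfying this for some $m$ lie on countably many curves in $\Pic^1(X)$, which has dimension $g$. So the infimum is not attained for $L$ very general.
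\end{Example}

\section{Nef cones in complexity at least two}\label{secnef}
In this section $G$ is connected and reductive, $B$ is a Borel subgroup and $T\subset B$ is a maximal torus. We first produce a two-dimensional family of closed orbits, following \cite{Ak85}, and then we blow up some of its members.

\begin{Lemma}\label{fixedsurface}
A projective $G$-variety $X$ with $c(X)\geq 2$ is equivariantly birational to a smooth projective $G$-variety $Y$ whose fixed locus $Y^B$ has dimension at least two.
\end{Lemma}
\begin{proof}
We may assume that $X$ is smooth. By Rosenlicht's theorem there are algebraically independent functions $u_1,u_2\in\C(X)^B$. Let $\mathcal L$ be a sufficiently ample $G$-linearized line bundle. The sections $s$ of $\mathcal L$ such that $u_1s$ and $u_2s$ are regular form a non-zero $B$-module, which contains an eigenvector $s_0$. Then $s_0,u_1s_0,u_2s_0$ are linearly independent highest weight vectors of the same weight $\lambda$. They generate a module isomorphic to $V_\lambda\otimes\C^3$. Resolving the associated rational map we get an equivariant morphism $\phi:Y\to\P(V_\lambda^*\otimes\C^3)$.

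Let $\xi\in V_\lambda^*$ be a lowest weight vector. For $y\in Y$ general, the component of $\phi(y)$ in $\xi\otimes\C^3$ is a non-zero multiple of $\xi\otimes(1,u_1(y),u_2(y))$. The corresponding point is a limit of $\phi(y)$ under a one-parameter subgroup of $T$. So $\phi(Y)$ contains the plane $\P(\xi\otimes\C^3)$, which is fixed pointwise by the Borel subgroup opposite to $B$. A translate of this plane is fixed pointwise by $B$. By Borel's fixed point theorem, every fiber of $\phi$ over this translate meets $Y^B$.
\end{proof}

\begin{Proposition}\label{nefslice}
Let $Y$ be a smooth projective $G$-variety with $\dim Y^B\geq 2$. Then there is a blow-up $Y'$ of $Y$ along finitely many closed $G$-orbits such that $\Nef(\P^2_9)$ is a linear section of $\Nef(Y')$.
\end{Proposition}
\begin{proof}
Choose an irreducible closed surface $S\subset Y^B$, and let $Z=G\cdot S$, a closed subvariety of $Y$. For $p\in S$ the orbit $Gp$ is a flag variety whose only $B$-fixed point is $p$. The torus $T$ acts trivially on the tangent space of $S$ at $p$, and it fixes no non-zero tangent vector of $Gp$ at $p$. Hence the scheme-theoretic intersection $Gp\cap S$ is the reduced point $p$.

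Fix a very ample $G$-linearized line bundle. The character of $T$ on its fiber at $p\in S$ does not depend on $p$, so all the orbits $Gp$ have the same degree. A smooth projective variety of degree $e$ is cut out scheme-theoretically by forms of degree $e$ \cite{Mu70}. Passing to a power, we thus get a very ample divisor $H$ such that $\mathcal I_Z(H)$ and all the sheaves $\mathcal I_{Gp}(H)$, for $p\in S$, are globally generated.

A general net in $|H|$ gives a finite morphism $\psi:S\to\P^2$. Take nine very general points $q_1,\dots,q_9\in\P^2$. Their preimages $p_{jk}\in\psi^{-1}(q_j)$ are smooth points of $S$ at which $\psi$ is \'etale. Let $Y'$ be the blow-up of $Y$ along the disjoint orbits $Gp_{jk}$, with exceptional divisors $E_{jk}$, and set $E_j=\sum_kE_{jk}$. Denote by $h,e_1,\dots,e_9$ the standard basis of $N^1(\P^2_9)$. We claim that
$$D=aH-\sum_jb_jE_j\ \mbox{ is nef if and only if }\ D_0=ah-\sum_jb_je_j\ \mbox{ is nef.}$$

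Let $S'$ be obtained from $S$ by resolving its singular points and blowing up the $p_{jk}$. Then $\psi$ lifts to a surjective morphism $\psi':S'\to\P^2_9$. By the first paragraph and by equivariance, the scheme-theoretic preimage of $Gp_{jk}$ under the action map $G/B\times S\to Y$ is $G/B\times\{p_{jk}\}$. So this map lifts to a morphism $\nu:G/B\times S'\to Y'$ onto the strict transform $Z'$ of $Z$, and
$$\nu^*D\equiv a\,\mathrm{pr}_1^*H_1+\mathrm{pr}_2^*\psi'^*D_0$$
for a nef divisor $H_1$ on $G/B$. In particular, if $D$ is nef then so is $D_0$.

Conversely, assume that $D_0$ is nef. Then $0\leq b_j\leq a$ for all $j$, and the above formula shows that $D$ is nef on $Z'$. The divisor $H-E_{jk}$ is base point free, and $D$ agrees on $E_{jk}$ with $(a-b_j)H+b_j(H-E_{jk})$. So $D$ is nef on every $E_{jk}$. Let $\gamma\subset Y'$ be an irreducible curve contained neither in $Z'$ nor in an exceptional divisor. Some member of $|H|$ contains $Z$ but not the image of $\gamma$, and therefore $(H-\sum_jE_j)\cdot\gamma\geq 0$. Hence
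$$D\cdot\gamma=a\Big(H-\sum_jE_j\Big)\cdot\gamma+\sum_j(a-b_j)E_j\cdot\gamma\geq 0,$$
and the claim is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The first assertion follows from Lemma \ref{fixedsurface} and Proposition \ref{nefslice}, because $\Nef(\P^2_9)$ is not polyhedral. The nef cone of a Mori dream space is polyhedral, so the model we have constructed is not a Mori dream space. The complexity is an equivariant birational invariant. Hence, if $X$ is unirational and $c(X)\leq 1$, every smooth projective equivariant model of $X$ is a Mori dream space by Knop's theorem \cite{Kn93}, see also \cite[Section 4]{Pe14}.
\end{proof}

\begin{thebibliography}{HTT15}

\bibitem[Ak85]{Ak85} D. N. Akhiezer, \emph{Actions with a finite number of orbits}, Funct. Anal. Appl. \textbf{19} (1985), 1--4.

\bibitem[Bi21]{Bi21} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.

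\bibitem[Bo79]{Bo79} F. A. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. \textbf{13} (1979), 499--555.

\bibitem[Br87]{Br87} M. Brion, \emph{Sur l'image de l'application moment}, Lecture Notes in Math. \textbf{1296}, Springer, 1987, 177--192.

\bibitem[Br93]{Br93} M. Brion, \emph{Vari\'et\'es sph\'eriques et th\'eorie de Mori}, Duke Math. J. \textbf{72} (1993), 369--404.

\bibitem[CS08]{CS08} I. Cheltsov and C. Shramov, \emph{Log canonical thresholds of smooth Fano threefolds}, with an appendix by J.-P. Demailly, Russian Math. Surveys \textbf{63} (2008), 859--958.

\bibitem[De17]{De17} T. Delcroix, \emph{Log canonical thresholds on group compactifications}, Algebr. Geom. \textbf{4} (2017), 203--220.

\bibitem[Go20]{Go20} A. Golota, \emph{Delta-invariants for Fano varieties with large automorphism groups}, Internat. J. Math. \textbf{31} (2020).

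\bibitem[Gr97]{Gr97} F. D. Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. \textbf{1673}, Springer, 1997.

\bibitem[HK00]{HK00} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[HT99]{HT99} B. Hassett and Yu. Tschinkel, \emph{Geometry of equivariant compactifications of $\mathbb G_a^n$}, Int. Math. Res. Not. (1999), no. 22, 1211--1230.

\bibitem[HTT15]{HTT15} B. Hassett, S. Tanimoto and Yu. Tschinkel, \emph{Balanced line bundles and equivariant compactifications of homogeneous spaces}, Int. Math. Res. Not. (2015), no. 15, 6375--6410.

\bibitem[Ji24]{Ji24} C. Jin, \emph{A counterexample to Tian's stabilization conjecture}, preprint, 2024.

\bibitem[JR25]{JR25} C. Jin and Y. A. Rubinstein, \emph{Tian's stabilization problem for toric Fanos}, Geom. Topol. \textbf{29} (2025).

\bibitem[Ke78]{Ke78} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

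\bibitem[Kn93]{Kn93} F. Knop, \emph{\"Uber Hilberts vierzehntes Problem f\"ur Variet\"aten mit Kompliziertheit eins}, Math. Z. \textbf{213} (1993), 33--36.

\bibitem[Ko97]{Ko97} J. Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. \textbf{62}, Part 1, Amer. Math. Soc., 1997, 221--287.

\bibitem[Ko07]{Ko07} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. \textbf{166}, Princeton Univ. Press, 2007.

\bibitem[LZ21]{LZ21} Y. Li and X. Zhu, \emph{Tian's $\alpha_{m,k}^{\hat K}$-invariants on group compactifications}, Math. Z. \textbf{298} (2021).

\bibitem[Man26]{Man26} \emph{Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces}, preprint, arXiv:2612.37749.

\bibitem[Mu70]{Mu70} D. Mumford, \emph{Varieties defined by quadratic equations}, Questions on algebraic varieties (C.I.M.E., Varenna, 1969), Cremonese, 1970, 29--100.

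\bibitem[Na60]{Na60} M. Nagata, \emph{On rational surfaces II}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{33} (1960), 271--293.

\bibitem[Ne84]{Ne84} L. Ness, \emph{A stratification of the null cone via the moment map}, with an appendix by D. Mumford, Amer. J. Math. \textbf{106} (1984), 1281--1329.

\bibitem[Pe14]{Pe14} N. Perrin, \emph{On the geometry of spherical varieties}, Transform. Groups \textbf{19} (2014), 171--223.

\bibitem[PV94]{PV94} V. L. Popov and E. B. Vinberg, \emph{Invariant theory}, Encyclopaedia Math. Sci. \textbf{55}, Springer, 1994.

\bibitem[So05]{So05} J. Song, \emph{The $\alpha$-invariant on toric Fano manifolds}, Amer. J. Math. \textbf{127} (2005), 1247--1259.

\bibitem[Su13]{Su13} H. S\"u\ss, \emph{K\"ahler--Einstein metrics on symmetric Fano $T$-varieties}, Adv. Math. \textbf{246} (2013), 100--113.

\bibitem[Ti87]{Ti87} G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

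\bibitem[Ti90]{Ti90} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\end{thebibliography}
\end{document}
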